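\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\U}{{\mc U}}
\newcommand{\F}{{\mc F}}
\newcommand{\N}{{\mc N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\ot}{\otimes}
\newcommand{\bq}{{\bf q}}
\newcommand{\bff}{{\bf f}}
\newcommand{\ba}{{\bf a}}
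\newcommand{\be}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ad}{{\rm ad}}

\begin{document}
\title[A connected crystal base of $U_q(\gl(m|n))^-$]
{A connected crystal base of the negative half of the quantum superalgebra $U_q(\gl(m|n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the negative half of $U_q(\gl(m|n))$, for any Borel subalgebra, has a crystal base which is generated from $1$ by the lowering operators. It is unique up to a scalar and invariant under the $*$-involution. After a twist by a Lusztig isomorphism, the canonical projections send it onto the crystal bases of the irreducible polynomial modules and, for the standard Borel subalgebra, of all Kac modules. It also realizes the direct limit of the crystals of these modules. The odd lowering operators are left multiplications corrected by powers of $q$, and we determine exactly when this correction can be omitted.
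\end{abstract}

\maketitle

\section{Introduction}

Let $\mf g$ be a symmetrizable Kac-Moody algebra. By a theorem of Kashiwara \cite{Kas}, the lowering operators applied to $1$ generate a crystal base of $U_q(\mf g)^-$. This crystal base is unique up to a scalar, it is projected onto the crystal base of every integrable highest weight module, and its crystal is the direct limit of the crystals of these modules.

For $\gl(m|n)$, crystal bases were constructed by Benkart, Kang and Kashiwara \cite{BKK} for the irreducible polynomial modules $V(\la)$, and by Kwon \cite{K} for the Kac modules $K(\la)$. Clark \cite{C} obtained an analogue of Kashiwara's theorem when $n=1$. Jang, Kwon and Uruno then constructed a crystal base of $U_q(\gl(m|n))^-$ for all $m,n$ \cite[Theorem 6.1]{JKU}, and extended their construction to the orthosymplectic case \cite{JKU2}. These theorems concern the standard Borel subalgebra. For $n\ge2$, several parts of Kashiwara's theorem are lost in \cite{JKU}. The crystal has $2^{m(n-1)}$ connected components. It is a limit of the crystals of $K(\la)$ along maps which do not preserve the odd arrows. Finally, it is related to the crystal base of $K(\la)$ through an intermediate parabolic Verma module, and not by a projection.

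Our aim is to construct a crystal base without these restrictions. Let $\e=(\e_1,\dots,\e_{m+n})$ be any sequence of $m$ zeros and $n$ ones, which encodes a Borel subalgebra. As in \cite{JKU}, we work with the generalized quantum group $\U(\e)$ of \cite{KOS}, and we write $\U$ for the one attached to the standard sequence. Define root vectors in $\U(\e)^-$ by
\begin{equation}\label{eq:root}
 \bff_{r,r+1}=f_r,\qquad \bff_{r,p+1}=f_p\bff_{rp}-(-1)^{\e_p}q\,\bff_{rp}f_p\quad (r<p).
\end{equation}
Their monomials, suitably ordered and normalized as in \eqref{eq:pbw}, give a lattice $\ms L(\infty)$ and a signed basis $\ms B(\infty)$ of $\ms L(\infty)/q\ms L(\infty)$. They are orthogonal for a bilinear form which turns out to be the limit of the polarizations of the modules $V(\la)$.

For an even simple root $\alpha_p$, we let $\te_p,\tf_p$ be Kashiwara's operators, built from the derivation $e'_p$ if $\e_p=0$ and from $e''_p$ if $\e_p=1$. For an odd simple root, let $\partial_p$ be the normalized adjoint of left multiplication by $f_p$. We show that $f_p\partial_p+\partial_pf_p=q^{-2D_p}$ for a diagonalizable operator $D_p$ with non-negative integer eigenvalues, and put $\tf_p=q^{D_p}f_p$, $\te_p=q^{D_p}\partial_p$. We prove the following for all $m,n$ and $\e$.
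\begin{itemize}
\item[(a)] The pair $(\ms L(\infty),\ms B(\infty))$ is a crystal base of $\U(\e)^-$, and it is generated from $1$ by the operators $\tf_p$. It is the only crystal base up to a scalar (Theorem \ref{thm:main}), and it is invariant under $*$ (Theorem \ref{thm:star}).
\item[(b)] Regard $\U$-modules as $\U(\e)$-modules through a certain Lusztig isomorphism $T$. Then the canonical projection from $\U(\e)^-$ to $V(\la)$ sends $(\ms L(\infty),\ms B(\infty))$ onto the crystal base of \cite{BKK}. For standard $\e$, the same holds for every $K(\la)$ and the crystal base of \cite{K}. The operators $\tf_p$ descend to these crystals (Theorem \ref{thm:proj}).
\item[(c)] The crystal operators of \cite{BKK}, which we denote by $\tE_i,\tF_i$, also act on $(\ms L(\infty),\ms B(\infty))$, with no correction. The resulting crystal is connected, and it is the direct limit of the crystals of $V(\la)$, and of $K(\la)$, along embeddings which preserve all arrows (Theorems \ref{thm:F} and \ref{thm:limit}).
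\end{itemize}
For $n=1$ and standard $\e$ we recover the crystal base of \cite{C,JKU}. For $n\ge 2$ our operators are different from those of \cite{JKU}.

The twist $T$ and the factor $q^{D_p}$ have no counterpart in Kashiwara's theorem, and neither can simply be dropped. Without $T$, the compatibility with Kac modules fails for every lattice once $n\ge2$ (Remark \ref{rem:twist}). With $\tf_p=f_p$ for odd $p$, the pair generated from $1$ is a crystal base if and only if the Dynkin diagram has no odd interior node (Theorem \ref{thm:sharp}). Thus the literal analogue of Kashiwara's theorem is false for standard $\gl(m|n)$ with $m,n\ge2$. We do not treat atypical non-polynomial irreducible modules.

The main idea is to take the limit at an extremal weight which is highest for $\gl(m|0)$ but lowest for $\gl(0|n)$. In this direction all the Cartan elements $k_i$ tend to $0$, and the limit is a polarized module $\F$ over the $q$-boson algebra of the whole of $\gl(m|n)$. It is free of rank one over $\U(\e)^-$ for every $\e$. From \cite{JKU} we take the use of the coaction on $q$-bosons and its tensor product rule, and from \cite{Kas,BKK} the use of polarizations. A limit at the lowest weight was considered for queer crystals in \cite{SS}, and renormalizations of PBW bases which admit a crystal limit appear in small rank in \cite{Yo}.

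Section \ref{sec:pre} collects the known results that we use. In Section \ref{sec:boson} we construct $\F$, and in Section \ref{sec:F} we study its crystal. In Section \ref{sec:main} we obtain the crystal base of $\U(\e)^-$, and in Section \ref{sec:limit} we compare it with those of $V(\la)$ and $K(\la)$.

\section{Quantum superalgebra}\label{sec:pre}

\subsection{Generalized quantum group $\U(\e)$}
Our notation is as follows:
\begin{itemize}
\item[$\bullet$] $\Z_+=\{0,1,2,\dots\}$, $\Bbbk=\Q(q)$, and $A_0\subset\Bbbk$ is the ring of functions regular at $q=0$,
\item[$\bullet$] $[k]=\frac{q^k-q^{-k}}{q-q^{-1}}$, $x^{(k)}=x^k/[k]!$, $(q^2)_k=\prod_{j=1}^k(1-q^{2j})$, $\kappa=(1-q^2)^{-1}$,
\item[$\bullet$] $\ell=m+n$ with $m,n\ge0$, $I=\{1,\dots,\ell-1\}$, and $\e_{m|n}=(0^m,1^n)$ is the standard sequence,
\item[$\bullet$] $i\in I$ is even if $\e_i=\e_{i+1}$, and odd otherwise,
\item[$\bullet$] $P=\bigoplus_{a=1}^\ell\Z\de_a$, $\alpha_i=\de_i-\de_{i+1}$, and $\mu=\sum_a\mu_a\de_a$ for $\mu\in P$,
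\item[$\bullet$] $q_a=q$ if $\e_a=0$, $q_a=-q^{-1}$ if $\e_a=1$, and $\bq(\mu,\nu)=\prod_aq_a^{\mu_a\nu_a}$.
\end{itemize}
The $\Bbbk$-algebra $\U(\e)$ is generated by $k_\mu,e_i,f_i$ $(\mu\in P,\ i\in I)$. With $k_i=k_{\alpha_i}$ and $x=e,f$, the relations are $k_0=1$, $k_\mu k_\nu=k_{\mu+\nu}$ and
\begin{gather}
k_\mu e_ik_{-\mu}=\bq(\mu,\alpha_i)e_i,\quad k_\mu f_ik_{-\mu}=\bq(\mu,\alpha_i)^{-1}f_i,\quad
e_if_j-f_je_i=\de_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},\notag\\
x_ix_j=x_jx_i\quad(|i-j|>1),\qquad x_i^2=0\quad(i\text{ odd}),\notag\\
x_i^2x_j-(-1)^{\e_i}[2]x_ix_jx_i+x_jx_i^2=0\quad(i\text{ even},\ |i-j|=1),\label{eq:cubic}\\
\begin{gathered}
x_ix_{i-1}x_ix_{i+1}-x_ix_{i+1}x_ix_{i-1}+x_{i+1}x_ix_{i-1}x_i-x_{i-1}x_ix_{i+1}x_i\\
+(-1)^{\e_i}[2]x_ix_{i-1}x_{i+1}x_i=0\quad(i\text{ odd},\ 1<i<\ell-1).
\end{gathered}\label{eq:quartic}
\end{gather}
After adjoining sign operators, $\U(\e)$ becomes isomorphic to Yamane's quantum superalgebra (see \cite[Section 2.2]{JKU}). By \cite{Ya}, it has a triangular decomposition, and the subalgebra $\U(\e)^-$ generated by the $f_i$ has character
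\begin{equation}\label{eq:ch}
\prod_{r<s,\ \e_r\ne\e_s}(1+e^{\de_s-\de_r})\prod_{r<s,\ \e_r=\e_s}(1-e^{\de_s-\de_r})^{-1}.
\end{equation}
The derivations $e'_i,e''_i$ of $\U(\e)^-$ kill $1$ and satisfy
\[
e'_i(f_ju)=\bq(\alpha_i,\alpha_j)^{-1}f_je'_i(u)+\de_{ij}u,\qquad e''_i(f_ju)=\bq(\alpha_i,\alpha_j)f_je''_i(u)+\de_{ij}u.
\]

Put $g_i=q_i^{-1}k_ie_i$. Let $\dagger$ be the anti-involution which fixes $k_\mu$ and exchanges $f_i$ with $g_i$ (it is called $\eta$ in \cite{JKU}). The $g_i$ satisfy the same relations among themselves as the $f_i$, and
\begin{equation}\label{eq:gf}
g_if_j=\bq(\alpha_i,\alpha_j)^{-1}f_jg_i+\de_{ij}\frac{1-k_i^2}{1-q_i^2}.
\end{equation}
We use the Hopf algebra structure in which $k_\mu$ is grouplike and
\[
\Delta(x)=x\ot1+k_i\ot x,\qquad \ad(x)u=xu-k_iuk_i^{-1}x\qquad(x=f_i,g_i).
\]
Here $\ad$ is the left adjoint action. Note that $\Delta$ commutes with $\dagger$.

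\subsection{Lusztig isomorphisms}
We write $\doteq$ for equality up to a non-zero scalar, and $s_i$ for the transposition of $i$ and $i+1$. There are algebra isomorphisms $T_i:\U(s_i\e)\to\U(\e)$ (see \cite[Section 2.4]{M} and \cite{KY}, or \cite{H} for the general theory) which send $k_\mu$ to $k_{s_i\mu}$, fix $e_j,f_j$ for $|i-j|>1$, and satisfy $T_i(f_i)\doteq e_ik_i$ and
\begin{align*}
T_i(f_j)&\doteq f_if_j-\bq(\alpha_i,\alpha_j)^{-1}f_jf_i\doteq T_j^{-1}(f_i),\\
T_i(e_j)&\doteq e_je_i-\bq(\alpha_i,\alpha_j)e_ie_j\doteq T_j^{-1}(e_i)
\end{align*}
in $\U(\e)$ for $|i-j|=1$. For such $i,j$ we therefore have
\begin{equation}\label{eq:Ti}
\begin{gathered}
T_i(f_i)\doteq g_i,\qquad T_i(f_j)\doteq\ad(f_i)f_j,\qquad T_i(g_j)\doteq\ad(g_j)g_i,\\
T_jT_i(f_j)\doteq f_i,\qquad T_jT_i(g_j)\doteq g_i.
\end{gathered}
\end{equation}

\subsection{Crystal bases of $V(\la)$ and $K(\la)$}\label{subsec:cb}
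Let $M$ be a $P$-graded space with finite-dimensional weight spaces and a family of pairs of homogeneous linear operators $(\te_i,\tf_i)$. As in \cite[Definition 4.3]{JKU}, a {\em crystal base} of $M$ consists of a graded $A_0$-lattice $L$ and a signed basis $B$ of $L/qL$ made of weight vectors, such that the operators preserve $L$ and $B\cup\{0\}$, and $\tf_ib=\pm b'$ if and only if $\te_ib'=\pm b$ for $b,b'\in B$. Its {\em crystal} is the colored graph $B/\{\pm1\}$. We omit signs when we work in a crystal.

Let $\U=\U(\e_{m|n})$. Its natural module $V$ has a basis $v_1,\dots,v_\ell$ with $v_a$ of weight $\de_a$, $f_iv_i=v_{i+1}$ and $g_iv_{i+1}=v_i$. A {\em polynomial module} is a finite direct sum of submodules of tensor powers of $V$. On such a module put $\tF_m=f_m$ and $\tE_m=g_m$. For $i\ne m$, define $\tE_i,\tF_i$ on the non-zero vectors of each string by
\begin{equation}\label{eq:EF}
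\begin{aligned}
\tF_if_i^{(k)}u&=f_i^{(k+1)}u,& \tE_if_i^{(k)}u&=f_i^{(k-1)}u&&(i<m,\ g_iu=0),\\
\tE_ig_i^{(k)}u&=g_i^{(k+1)}u,& \tF_ig_i^{(k)}u&=g_i^{(k-1)}u&&(i>m,\ f_iu=0),
\end{aligned}
\end{equation}
where $u$ is a weight vector and $x^{(-1)}=0$. If $i>m$, $e_iu=0$ and $f_i^{(l)}u\ne0=f_i^{(l+1)}u$, then
\begin{equation}\label{eq:upper}
g_i^{(l-k)}f_i^{(l)}u=\pm q^{k(l-k)}f_i^{(k)}u.
\end{equation}
So $\tE_i,\tF_i$ are the operators of \cite{BKK,JKU}, up to signs along strings which do not affect crystal bases (cf.~\cite[Lemma 3.3]{JKU}).

We call $(L,B)$ {\em polarized} if $M$ is given a symmetric bilinear form with orthogonal weight spaces and $(zu,u')=(u,z^\dagger u')$, such that $(L,L)\subset A_0$ and $B$ is a signed orthonormal basis at $q=0$. Then the lowest coefficient of $(u,u)$ is positive for $u\ne0$, and
\begin{equation}\label{eq:L}
L=\{\,u\in M\,|\,(u,u)\in A_0\,\}.
\end{equation}
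Hence every graded submodule has an orthogonal complement, and every orthogonal decomposition of $M$ induces one of $L$.

Let $P^+$ be the set of $\la\in P$ with $\la_i\ge\la_{i+1}$ for $i\ne m$. We use the following results, which are recalled for $\U$ in \cite[Section 4]{JKU}.
\begin{itemize}
\item[(F1)] The words $v_{a_1}\ot\cdots\ot v_{a_d}$, taken to be orthonormal, give a polarized crystal base of $V^{\ot d}$. Each irreducible polynomial module $V(\la)$, with highest weight $\la$, has a polarized crystal base whose crystal is connected \cite{BKK,KO}.
\item[(F2)] Let $m,n>0$ and $\la\in P^+$. The Kac module $K(\la)$ is the largest finite-dimensional highest weight module with highest weight $\la$. As a $\U^-$-module it is $\U^-/\sum_{i\ne m}\U^-f_i^{\la_i-\la_{i+1}+1}$. It has a crystal base generated from the highest weight vector by $\tE_i,\tF_i$, where $\tE_m$ is now induced by $e'_m$ \cite{K}. If $\la_m\ge n$ and $\la_\ell\ge0$, then $K(\la)$ is the polynomial module $V(\la)$ \cite{BR}, and the two crystal bases and their crystals agree \cite[Theorem 4.11]{K}.
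\end{itemize}
In (F1) the form on $V(\la)$ is a multiple of the one restricted from $V^{\ot d}$. Orthonormality follows from connectedness, since $\tE_i$ and $\tF_i$ preserve the right-hand side of \eqref{eq:L} and are adjoint modulo $q$.

\section{A module over the algebra of $q$-bosons}\label{sec:boson}

\subsection{The algebra $B_q$}
Let $\mc A\subset\U$ be generated by all $f_i,g_i$, and let $\mc A^0=\Bbbk[k_i^2\,|\,i\in I]$. By \eqref{eq:gf} and the triangular decomposition, $\mc A$ is the tensor product of $\U^-$, $\mc A^0$ and $(\U^-)^\dagger$, in this order or the opposite one. The elements $k_i^2$ are normal, so
\[
B_q:=\mc A\Big/\sum_i\mc Ak_i^2\ \cong\ \U^-\ot(\U^-)^\dagger\ \cong\ (\U^-)^\dagger\ot\U^-
\]
as spaces. The algebra $B_q$ inherits $\dagger$ and a coaction $\Delta:B_q\to\U\ot B_q$. If $x=f_i$ with $i\le m$, or $x=g_i$ with $i\ge m$, then in $B_q$
\begin{equation}\label{eq:osc}
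x^\dagger x=q^{-2}xx^\dagger+\kappa\quad(i\ne m),\qquad x^\dagger x=-xx^\dagger+\kappa\quad(i=m).
\end{equation}

We call a $P$-graded $B_q$-module {\em admissible} if its weight spaces are finite-dimensional and its weights lie in finitely many cones
\[
\nu-\sum_{i<m}\Z_+\alpha_i+\sum_{i>m}\Z_+\alpha_i\qquad(\nu\in P).
\]
The elements $x^\dagger$ in \eqref{eq:osc} then act locally nilpotently. So the formulas of Section \ref{subsec:cb} define $\tE_i,\tF_i$ on an admissible module. Unless stated otherwise, its crystal bases refer to these operators.

\begin{prop}\label{prop:tensor}
Let $W$ be a polynomial module and $M$ an admissible $B_q$-module, both with polarized crystal bases. Then their tensor product is a polarized crystal base of the admissible module $W\ot M$. An operator acts on $b_1\ot b_2$ through $b_1$ in the following cases, and through $b_2$ otherwise:
\begin{itemize}
\item[(1)] for $i<m$, $\tF_i$ if $\varphi_i(b_1)>\varepsilon_i(b_2)$, and $\tE_i$ if $\varphi_i(b_1)\ge\varepsilon_i(b_2)$,
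\item[(2)] for $i>m$, $\tE_i$ if $\varepsilon_i(b_1)>\varphi_i(b_2)$, and $\tF_i$ if $\varepsilon_i(b_1)\ge\varphi_i(b_2)$,
\item[(3)] $\tE_m$ and $\tF_m$ if the weight $\mu$ of $b_1$ satisfies $\mu_m+\mu_{m+1}>0$.
\end{itemize}
Here $\varepsilon_i(b)=\max\{k\,|\,\tE_i^kb\ne0\}$ and $\varphi_i(b)=\max\{k\,|\,\tF_i^kb\ne0\}$.
\end{prop}
\pf The product form is invariant since $\Delta$ commutes with $\dagger$. Case (1) is the tensor product theorem for a finite-dimensional $U_q(\mf{sl}_2)$-module and a $q$-boson module (\cite[Remark 3.5.1]{Kas}, \cite[Theorem A.3]{JKU}). For $i>m$ we have $f_ig_i=q^{-2}g_if_i+\kappa(1-k_i^2)$, and $k_i$ acts on $W_\mu$ by $(-q)^{\mu_{i+1}-\mu_i}$. Thus (2) is the same theorem, with $q$ replaced by $-q$ and $f_i,g_i$ exchanged. For (3), note that $k_m$ acts on $W_\mu$ by $\pm q^{\mu_m+\mu_{m+1}}$, and that $f_m,g_m$ kill $W_\mu$ if $\mu_m+\mu_{m+1}=0$.
\qed

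\subsection{Root vectors in $\mc A$}\label{subsec:y}
Replace the zeros of $\e$ from left to right by $1,2,\dots,m$, and its ones by $\ell,\ell-1,\dots,m+1$. This gives a permutation $(c_1,\dots,c_\ell)$. The set $J_p=\{c_p,\dots,c_\ell\}$ is an interval, and $c_p$ is its minimum if $\e_p=0$ and its maximum if $\e_p=1$.

For $J=J_p$, let $\U_J$ be generated by the $k_{\de_a}$ $(a\in J)$ and $e_i,f_i$ $(i,i+1\in J)$, and define $\mc A_J$, $B_q(J)$, $V_J$ accordingly. These are the objects above in smaller rank. So everything that we do for $\e$ and $J_1$ applies to $(\e_p,\dots,\e_\ell)$ and $J_p$.

Assume $\ell\ge2$. Put $c=c_1$ and $\vs=(-1)^{\e_1}$. Order $J_2$ by $s\prec t$ if $|s-c|<|t-c|$, and let $s_0$ be its first element. Call $s\in J_2$ {\em fermionic} if exactly one of $s,c$ exceeds $m$. Define $\xi=y_{s_0}$ and $y_s\in\mc A$ $(s\in J_2)$ by
\begin{align*}
\xi&=f_1,& y_{s+1}&=\ad(f_s)y_s&&\text{if }\e_1=0,\\
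\xi&=g_{\ell-1},& y_{s-1}&=\ad(g_{s-1})y_s&&\text{if }\e_1=1.
\end{align*}
Then $y_s$ has weight $\de_s-\de_c$. Let $\N$ be the algebra generated by the $y_s$. For $\ba=(a_s)\in\Z_+^{J_2}$ with $a_s\le1$ for fermionic $s$, let $y^\ba$ be the product of the $y_s^{a_s}$ in $\prec$-decreasing order.

\begin{lem}\label{lem:y}\mbox{}
\begin{itemize}
\item[(1)] The map $V_{J_2}\to\U$, $v_s\mapsto y_s$, is $\U_{J_2}$-linear for the adjoint action.
\item[(2)] $y_sy_t=\vs q\,y_ty_s$ for $s\prec t$, and $y_s^2=0$ for fermionic $s$.
\item[(3)] The $y^\ba$ form a basis of $\N$. Multiplication gives $\N\ot\U_{J_2}^-\cong\U^-$ if $\e_1=0$, and $\N\ot(\U_{J_2}^-)^\dagger\cong(\U^-)^\dagger$ if $\e_1=1$.
\item[(4)] $\xi^\dagger y_s=\vs q^{-1}y_s\xi^\dagger$ in $B_q$ for $s\ne s_0$.
\item[(5)] $y_sv_c=v_s$, and $\Delta(y_s)=y_s\ot1+k_{\vs(\de_c-\de_s)}\ot y_s+\sum_{t\ne s}u_{st}\ot y_t$ for some $u_{st}\in\U$ of weight $\de_s-\de_t$.
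\end{itemize}
\end{lem}
\pf (1) Let $\e_1=0$. The other case is the same, with $f_i,g_i$ replaced by $g_{\ell-i},f_{\ell-i}$. By \eqref{eq:gf}, $\ad(g_i)\xi=0$ for $i\ge2$. So it suffices to show that $\ad(f_i)y_s=0$ for $2\le i\ne s$. This is clear for $i>s$. For $i<s$ it reduces to $s=i+1,i+2$, that is, to
\[
\ad(f_i^2)y_i=0,\qquad\ad(f_if_{i+1}f_i)y_i=0.
\]
If $i=m$, the first identity is trivial. If $i\ne m$, it implies the second by \eqref{eq:cubic}. In either case one identity remains, and for $i=2$ it expands to \eqref{eq:quartic} or \eqref{eq:cubic}. For $i>2$, these relations put $f_i^2f_{i-1}$ and $f_if_{i+1}f_if_{i-1}$ in the left ideal generated by $f_i$ and $f_{i+1}$, which kills $y_{i-1}$ under $\ad$.

(2) By (1), multiplication $V_{J_2}^{\ot d}\to\N$ is $\U_{J_2}$-linear. The module $V_{J_2}^{\ot2}$ is the sum of two submodules, each irreducible or zero:
\begin{align*}
S&=\langle\, v_t\ot v_s+qv_s\ot v_t\ (s<t),\ v_s\ot v_s\ (s\le m)\,\rangle,\\
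\Lambda&=\langle\, v_s\ot v_t-qv_t\ot v_s\ (s<t),\ v_s\ot v_s\ (s>m)\,\rangle.
\end{align*}
The assertion is that $\Lambda$ maps to zero if $\e_1=0$, and $S$ maps to zero if $\e_1=1$. It is enough to check one relation. If $s_0$ is fermionic, we have $\xi^2=0$. Otherwise the relation between $y_{s_0}$ and the next $y_t$ is \eqref{eq:cubic}.

(3) Let $\e_1=0$. By (1) and (2), the space $\sum_\ba y^\ba\U_{J_2}^-$ is stable under left multiplication by all $f_i$, so it is $\U^-$. Now compare characters using \eqref{eq:ch}. The other case is the same.

(4) Let $t$ follow $s_0$. When $\xi^\dagger$ is moved through the two terms of $y_t$ by \eqref{eq:gf}, the contributions of the constant $\kappa$ in \eqref{eq:osc} cancel. The later $y_s$ are polynomials in $y_t$ and in generators which commute with $\xi^\dagger$ up to scalars. The total scalar is determined by the weight of $y_s$, and it is $\vs q^{-1}$.

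(5) The first formula follows by induction on $s$. The element $\Delta(\ad(z)\xi)-\ad(z)\xi\ot1$ lies in $\U\ot\ad(\U_{J_2})\xi$ for $z\in\U_{J_2}$, because $\xi$ is skew-primitive. This and (1) give the shape of $\Delta(y_s)$. The term whose first factor has weight $0$ is read off from $\Delta(f_i)$ or $\Delta(g_i)$.
\qed

\subsection{The module $\F$}
We define $B_q(J_p)$-modules $\F_p$ by descending induction, starting from $\F_\ell=\Bbbk\one$ with $\one$ of weight $0$. We describe the last step. The subalgebra $\mc P$ generated by $B_q(J_2)$ and $\xi^\dagger$ is non-negatively graded by the degree in $\xi^\dagger$. So it acts on $\F_2$ with $\xi^\dagger$ acting by zero. Put
\[
\F=\F_1=B_q\ot_{\mc P}\F_2.
\]
By Lemma \ref{lem:y}(3), $\F=\N\ot\F_2$. Since $xu=\ad(x)u+(\ad(k_i)u)x$ for $x=f_i,g_i$, the algebra $B_q(J_2)$ acts on this tensor product through $\Delta$.

Let $\N_d\subset\N$ be the part of degree $d$. For $y^\ba\in\N_d$, put $|\ba\rangle=q^{d(d-1)/2}y^\ba$. Declare these vectors orthogonal, with
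\begin{equation}\label{eq:norm}
(|\ba\rangle,|\ba\rangle)=\kappa^{2d}\prod_s(q^2)_{a_s}.
\end{equation}
By iteration $\F$ has a basis $|\ba^1\rangle\ot\cdots\ot|\ba^{\ell-1}\rangle$, and we give it the product form. Let $\ms L$ be the $A_0$-span of this basis, and $\ms B$ the corresponding signed basis of $\ms L/q\ms L$.

\begin{prop}\label{prop:F}
The module $\F$ is admissible, it has no proper non-zero graded submodule, and $(\ms L,\ms B)$ is a polarized crystal base.
\end{prop}
\pf Admissibility is clear from the weights of the basis. We use induction on $\ell$.

For a word $w$ of content $\ba$, let ${\rm inv}(w)$ be the number of pairs of its letters which stand in strictly $\prec$-increasing order. Let $w(\ba)$ be the word with ${\rm inv}=0$. Multiplication $V_{J_2}^{\ot d}\to\N_d$ sends $v_w$ to $(\vs q)^{{\rm inv}(w)}y^\ba$. Inverting it on the orthogonal complement of its kernel, and rescaling, we get a $\U_{J_2}$-linear embedding
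\begin{equation}\label{eq:j}
\jmath:|\ba\rangle\longmapsto Z_\ba^{-1}\sum_w(\vs q)^{{\rm inv}(w)}v_w,\qquad Z_\ba=\sum_wq^{2\,{\rm inv}(w)}=\frac{(q^2)_d}{\prod_s(q^2)_{a_s}}.
\end{equation}
The vector $\jmath|\ba\rangle$ is congruent to $v_{w(\ba)}$ modulo $q$ and has squared norm $Z_\ba^{-1}$. Thus \eqref{eq:norm} is a multiple of the pulled-back form, and by (F1) the $|\ba\rangle$ give a polarized crystal base of $\N_d$. By Proposition \ref{prop:tensor}, $(\ms L,\ms B)$ is a polarized crystal base over $B_q(J_2)$.

The remaining generators act on the factor $\N$ only. Let $k=a_{s_0}$, and let $\be_s$ be the unit vectors. Lemma \ref{lem:y}(2),(4) and \eqref{eq:osc} give
\[
\xi|\ba\rangle=\vs^{d-k}q^{-k}|\ba+\be_{s_0}\rangle,\qquad
\xi^\dagger|\ba+\be_{s_0}\rangle=\vs^{d-k}q^{-k}\kappa^2(1-q^{2k+2})|\ba\rangle
\]
whenever $\ba+\be_{s_0}$ is allowed. The other basis vectors are killed. Hence $\xi$ and $\xi^\dagger$ are adjoint for \eqref{eq:norm}. Moreover $\xi^{(k)}|\ba\rangle\in\pm(1+qA_0)|\ba+k\be_{s_0}\rangle$ if $a_{s_0}=0$. So the crystal operators at this node preserve $\ms L$, and they raise and lower $a_{s_0}$ on $\ms B$.

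Finally, a graded submodule or its orthogonal complement contains the weight space $\Bbbk\one$, which generates $\F$.
\qed

\section{Crystal of $\F$}\label{sec:F}

\subsection{Crystal operators attached to $\e$}
From now on, the parity of an index $p\in I$ refers to $\e$. Let $y^{(p)}_s$ $(s\in J_{p+1})$ be the elements of Section \ref{subsec:y} for $J_p$, and put
\[
x_p=y^{(p)}_{c_{p+1}}.
\]

If $p$ is even, then $c_{p+1}$ is adjacent to $c_p$. So $x_p=f_i$ with $i<m$, or $x_p=g_i$ with $i>m$. We put $(\te_p,\tf_p)=(\tE_i,\tF_i)$ in the first case and $(\te_p,\tf_p)=(\tF_i,\tE_i)$ in the second.

If $p$ is odd, then $t=c_{p+1}$ is the element of $J_p$ farthest from $c_p$, and it is fermionic. Hence $x_p$ and its adjoint act on the first tensor factor of $\F_p$ by
\[
x_p|\ba\rangle=q^{-d}|\ba+\be_t\rangle,\qquad x_p^\dagger|\ba+\be_t\rangle=\kappa q^{-d}|\ba\rangle\qquad\Big(a_t=0,\ d=\sum_sa_s\Big),
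\]
and kill the other basis vectors. On any $B_q(J_p)$-module which is a direct sum of copies of $\F_p$, we may therefore define
\begin{equation}\label{eq:D}
\kappa^{-1}(x_px_p^\dagger+x_p^\dagger x_p)=q^{-2D_p},\qquad\tf_p=q^{D_p}x_p,\qquad\te_p=\kappa^{-1}q^{D_p}x_p^\dagger,
\end{equation}
where $D_p$ is diagonalizable with eigenvalues in $\Z_+$. In particular,
\begin{equation}\label{eq:f1}
\tf_1=q^dx_1\ \text{ on }\N_d\ot\F_2\qquad\text{if $1$ is odd}.
\end{equation}
For either parity, $\te_p$ and $\tf_p$ commute with $B_q(J_p)$-linear maps. Moreover
\begin{equation}\label{eq:first}
\text{$\tf_1,\te_1$ preserve $\ms L$, and they raise and lower $a^1_{c_2}$ by one on $\ms B$.}
\end{equation}

\subsection{Connectedness}
Order $P$ lexicographically by $(\mu_{c_1},\dots,\mu_{c_\ell})$. Among the weights of an admissible module, each of these coordinates is bounded above once the previous ones are fixed. So a non-zero admissible module has a largest weight. For $\F$ it is $0$. Also, fixing the coordinates outside $J_p$ splits an admissible module into admissible $B_q(J_p)$-modules.

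\begin{thm}\label{thm:F}
Let $M$ be an admissible $B_q$-module with a polarized crystal base $(L,B)$.
\begin{itemize}
\item[(1)] There are homogeneous $B_q$-linear maps $\phi_\gamma:\F\to M$ with orthogonal images, each multiplying the form by a scalar in $1+qA_0$, such that
\[
M=\bigoplus_\gamma\phi_\gamma(\F),\qquad L=\bigoplus_\gamma\phi_\gamma(\ms L),\qquad B=\bigsqcup_\gamma\phi_\gamma(\ms B).
\]
Any $v\in L$ of the largest weight which lifts an element of $B$ can be taken as one of the $\phi_\gamma(\one)$.
\item[(2)] All $\te_p,\tf_p$ are defined on $M$, and $(L,B)$ is a crystal base for them. They preserve each connected component of $B$ with respect to $\tE_i,\tF_i$.
\item[(3)] In the crystal of $V\ot M$, we have $\te_p(v_{c_{p+1}}\ot b)\ne0$ for all $p\in I$ and $b\in B$.
\item[(4)] If $b\in\ms B$ and $b\ne\pm\one$, then $\te_pb\ne0$ for some $p\in I$.
\item[(5)] The crystal of $\F$ is connected with respect to $\tE_i,\tF_i$.
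\end{itemize}
\end{thm}
\pf We use induction on $\ell$, for all $\e$ at once. For $\ell=1$ only (1) needs a proof, and Step 2 applies. Let $\ell\ge2$. By the induction hypothesis for $J_2$, statements (2) and (3) hold for $p\ge2$.

{\em Step 1. Proof of} (4). Let $b=|\ba\rangle\ot b'$ with $|\ba\rangle\in\N_d$. If $d=0$, use the induction hypothesis for $\F_2$. Otherwise let $c_{p+1}$ be the first letter of $w(\ba)$. If $p=1$, then $\te_1b\ne0$ by \eqref{eq:first}. If $p\ge2$, consider the $B_q(J_2)$-linear map
\[
\jmath\ot1:\N_d\ot\F_2\longrightarrow V_{J_2}\ot\big(V_{J_2}^{\ot(d-1)}\ot\F_2\big).
\]
It sends $b$ to an element $v_{c_{p+1}}\ot b''$ of the crystal. Hence $\te_pb\ne0$ by (3) for $J_2$.

{\em Step 2.} (5) {\em implies} (1). Let $v$ be as in (1), of weight $\mu$. We extend $\one\mapsto v$ to $\F_p$ by descending induction on $p$. The weights of the image of $\F_{p+1}$ agree with $\mu$ in the coordinates $c_1,\dots,c_p$. The element $\xi^\dagger$ for $J_p$ raises the coordinate $c_p$ and fixes the earlier ones. So it kills this image, and the map extends to the induced module $\F_p$. We obtain $\phi:\F\to M$.

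An invariant form on $\F$ is determined by $(\one,\one)$, so $\phi$ multiplies the form by $(v,v)\in1+qA_0$. By \eqref{eq:L}, $\phi(\ms L)=L\cap\phi(\F)$. By (5), $\phi(\ms B)\subset B$.

Take a maximal family of maps with these properties and with orthogonal images which contains $\phi$. Let $M'$ be the orthogonal complement of the images. The elements of $B$ outside the sets $\phi_\gamma(\ms B)$ are orthogonal to them, so they form a polarized crystal base of $M'$ together with $L\cap M'$. If $M'\ne0$, the construction above enlarges the family. Hence $M'=0$.

{\em Step 3. Proof of} (5), (1) {\em and} (2). Suppose first that $|c_1-c_2|=1$. For given $m,n$ there is such an $\e$, because we may start with $(0,0)$ or $(1,1)$ unless $\ell=2$. Then $\te_1$ acts on $\ms B$ as one of the $\tE_i,\tF_i$, so all $\te_p$ preserve connected components. The weights of $\F$ lie in $\sum_p\Z_+(\de_{c_{p+1}}-\de_{c_p})$. Thus (4) joins every element to $\one$ in finitely many steps. This proves (5), and hence (1), for this $\e$.

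Now let $\e'$ be any sequence with the same $m,n$, and apply (1) for $\e$ to the module $\F$ of $\e'$. By Proposition \ref{prop:F} there is only one summand, so the two crystals are isomorphic up to a shift of weights. Thus (5) and (1) hold for $\e'$. Statement (2) for $p=1$ follows from (1), (5) and \eqref{eq:first}.

{\em Step 4. Proof of} (3) {\em for $p=1$.} If $1$ is even, this follows from Proposition \ref{prop:tensor}. Let $1$ be odd and $t=c_2$. By (1) we may take $M=\F$. Let $u\in\N_d\ot\F_2$ be the basis vector which lifts $b$.

Either $t=\ell$ and $x_1\in\U^-$, or $t=1$ and $x_1\in(\U^-)^\dagger$. In both cases the generators occurring in $x_1$ kill $v_t$. Writing $L'$ for the lattice of $V\ot\F$, we get
\[
x_1(v_t\ot u)=k_{\de_1-\de_\ell}v_t\ot x_1u=\pm q\,v_t\ot x_1u\in q^{1-d}L'.
\]
Decompose $V\ot\F$ as in (1). Its character is ${\rm ch}\,V\cdot{\rm ch}\,\F$, and we may cancel ${\rm ch}\,\F$ by comparing largest terms. So the $\phi_\gamma(\one)$ have weights $\de_1,\dots,\de_\ell$. Looking at the coordinate $c_1$, we find that
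\[
v_t\ot u=\sum_\gamma\phi_\gamma(z_\gamma),\qquad z_\gamma\in\N_{d_\gamma}\ot\F_2,\quad d_\gamma\in\{d,d+1\}.
\]
Each $\phi_\gamma(x_1z_\gamma)$ lies in $q^{1-d}L'$. By \eqref{eq:f1},
\[
\tf_1(v_t\ot u)=\sum_\gamma q^{d_\gamma}\phi_\gamma(x_1z_\gamma)\in qL'.
\]
Since $\te_1\tf_1+\tf_1\te_1=1$, it follows that $\te_1(v_t\ot b)\ne0$.
\qed

\section{Crystal base of $\U(\e)^-$}\label{sec:main}

\subsection{The isomorphism $T$}

\begin{lem}\label{lem:T}
There is an algebra isomorphism $T:\U(\e)\to\U$ such that $T(k_{\de_p})=k_{\de_{c_p}}$ and $T(f_p)=x_p$. It satisfies $T(\bff_{rs})=y^{(r)}_{c_s}$ for $r<s$.
\end{lem}
\pf Let $\Gamma_p={\rm id}$ if $\e_p=0$, and $\Gamma_p=T_{\ell-1}\cdots T_p$ if $\e_p=1$. Then $\Gamma=\Gamma_1\Gamma_2\cdots\Gamma_{\ell-1}$ maps $\U(\e)$ onto $\U$ and $k_{\de_p}$ to $k_{\de_{c_p}}$. If $\e_1=1$, then \eqref{eq:Ti} gives
\[
\Gamma_1(f_{j+1})\doteq f_j,\qquad\Gamma_1(g_{j+1})\doteq g_j,\qquad\Gamma_1(f_1)\doteq\ad(g_1\cdots g_{\ell-2})g_{\ell-1}=y_1.
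\]
By induction on $\ell$, it follows that $\Gamma(f_p)\doteq x_p$ for $p\ge2$.

The maps $\Gamma_p$ with $p\ge3$ fix $f_1$. So does $\Gamma_2$ if $\e_2=0$, while $\Gamma_2(f_1)\doteq\ad(f_{\ell-1}\cdots f_2)f_1$ if $\e_2=1$, again by \eqref{eq:Ti}. For $(\e_1,\e_2)=(0,0),(0,1),(1,0),(1,1)$, we find that $\Gamma(f_1)$ is proportional to
\[
y_2,\qquad y_\ell,\qquad y_1,\qquad\ad(f_{\ell-2}\cdots f_1)y_1=y_{\ell-1},
\]
respectively. In each case this is $x_1$. We obtain $T$ by composing $\Gamma$ with an automorphism which rescales $e_p,f_p$.

For $r<p$ and $y=y^{(r)}_{c_p}$, write $x_py=\sum(\ad(x')y)\,x''$, where $\Delta(x_p)=\sum x'\ot x''$. By Lemma \ref{lem:y}(1), $x'$ acts on $y$ as it does on $v_{c_p}$. Now use Lemma \ref{lem:y}(5) for $J_p$. The elements $u_{st}$ kill $v_{c_p}$ for weight reasons, and the Cartan factor acts on it by $(-1)^{\e_p}q$. Hence
\[
x_py=y^{(r)}_{c_{p+1}}+(-1)^{\e_p}q\,yx_p,
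\]
which is the recursion \eqref{eq:root}.
\qed

\subsection{The crystal base}
Let $\ba=(a_{rs})_{1\le r<s\le\ell}$ with $a_{rs}\in\Z_+$, and $a_{rs}\le1$ if $\e_r\ne\e_s$. Put $d_r=\sum_sa_{rs}$ and
\begin{equation}\label{eq:pbw}
\bff^\ba=q^{\sum_rd_r(d_r-1)/2}\prod_{r<s}\bff_{rs}^{a_{rs}}.
\end{equation}
The factors are arranged by increasing $r$. For fixed $r$, those with $\e_s\ne\e_r$ come first, by increasing $s$, and those with $\e_s=\e_r$ follow, by decreasing $s$. This is the order of decreasing $|c_s-c_r|$.

By Lemma \ref{lem:T}, the map $u\mapsto T(u)\one$ sends the $\bff^\ba$ to the basis of $\F$. By \eqref{eq:ch}, the $\bff^\ba$ are therefore a basis of $\U(\e)^-$, and this map is a bijection. We use it to identify $\U(\e)^-$ with $\F$, and we denote $(\ms L,\ms B)$ by
\[
\ms L(\infty)=\bigoplus_\ba A_0\bff^\ba,\qquad\ms B(\infty)=\{\,\pm\bff^\ba\bmod q\ms L(\infty)\,\}.
\]
The form becomes
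\begin{equation}\label{eq:form}
(\bff^\ba,\bff^{\ba'})=\de_{\ba\ba'}\prod_{r<s}\kappa^{2a_{rs}}(q^2)_{a_{rs}}.
\end{equation}
The element $x_p$ acts as left multiplication by $f_p$. Define $\partial_p$ by $(f_pu,u')=\kappa(u,\partial_pu')$, so that $\partial_p=\kappa^{-1}x_p^\dagger$.

\begin{lem}\label{lem:der}
Suppose that $p$ is even or $p=\ell-1$. Then $\partial_p=e'_p$ if $\e_p=0$, and $\partial_p=e''_p$ if $\e_p=1$.
\end{lem}
\pf Here $x_p=f_i$ if $\e_p=0$, and $x_p=g_i$ if $\e_p=1$, for some $i$. We claim that $\ad(x_p^\dagger)x_r=0$ for $r\ne p$. For $r<p$ this follows from Lemma \ref{lem:y}(1), since $x_p^\dagger v_{c_{r+1}}=0$. For $r>p$ with $\e_r=\e_p$ it follows from \eqref{eq:gf}. For $r>p$ with $\e_r\ne\e_p$ we have $r\ge p+2$, and $x_r$ involves only nodes at distance at least $2$ from $i$.

We have $k_i=T(k_p)^{\pm1}$, with the upper sign for $\e_p=0$. So the claim and \eqref{eq:osc} give $\partial_pf_r=\bq(\alpha_p,\alpha_r)^{\mp1}f_r\partial_p+\de_{pr}$, where $\bq$ is taken for $\e$. Also $\partial_p1=0$.
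\qed\smallskip

Hence the operators of Section \ref{sec:F} have the following description on $\U(\e)^-$.
\begin{itemize}
\item[$\bullet$] For even $p$, $\tf_pf_p^{(k)}u=f_p^{(k+1)}u$ and $\te_pf_p^{(k)}u=f_p^{(k-1)}u$, where $e'_p(u)=0$ if $\e_p=0$, and $e''_p(u)=0$ if $\e_p=1$.
\item[$\bullet$] For odd $p$, $\tf_p=q^{D_p}f_p$ and $\te_p=q^{D_p}\partial_p$, where $f_p\partial_p+\partial_pf_p=q^{-2D_p}$. If $p=\ell-1$, then $D_p=0$.
\end{itemize}
We can now state the main theorem.

\begin{thm}\label{thm:main}
For every $\e$, the pair $(\ms L(\infty),\ms B(\infty))$ is a crystal base of $\U(\e)^-$ with respect to $\te_p,\tf_p$ $(p\in I)$, and
\begin{align*}
\ms L(\infty)&=\sum_{r\ge0,\ p_1,\dots,p_r\in I}A_0\,\tf_{p_1}\cdots\tf_{p_r}1,\\
\ms B(\infty)&=\{\,\pm\tf_{p_1}\cdots\tf_{p_r}1\bmod q\ms L(\infty)\,|\,r\ge0,\ p_1,\dots,p_r\in I\,\}\setminus\{0\}.
\end{align*}
In particular its crystal is connected, and $1$ is its only vertex killed by all $\te_p$. Every crystal base for these operators is a scalar multiple of this one.
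\end{thm}
\pf It is a crystal base by Theorem \ref{thm:F}(2). The formula for $\ms B(\infty)$ follows from Theorem \ref{thm:F}(4) by induction on the height of the weight. The formula for $\ms L(\infty)$ then follows from Nakayama's lemma.

Let $(L,B)$ be another crystal base, scaled so that $L_0=A_0$ and $1\in B$. Then $\ms L(\infty)\subset L$. Suppose that $q^{-1}u\in L$ for a weight vector $u\in\ms L(\infty)\setminus q\ms L(\infty)$. Choose $b\in\ms B(\infty)$ occurring in $u$ modulo $q$, and a product $X$ of operators $\te_p$ with $Xb=\pm1$. Then $X$ kills the other vertices of the same weight, so $Xu$ is a unit of $A_0$. This contradicts $q^{-1}Xu\in L_0$. Hence $L=\ms L(\infty)$, and then $\ms B(\infty)\subset B$ forces equality.
\qed

\subsection{The $*$-involution}
Let $*$ be the $\Bbbk$-linear anti-automorphism of $\U(\e)^-$ which fixes every $f_p$.

\begin{thm}\label{thm:star}
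The map $*$ preserves the form \eqref{eq:form}, the lattice $\ms L(\infty)$ and the set $\ms B(\infty)$.
\end{thm}
\pf Write $U=\U(\e)^-$. Let $U'$ be generated by the $f_p$ with $p\ge2$, let $U_d$ be the part of $U$ of degree $d$ in $f_1$, and let $Z$ be spanned by the $\bff_{1s}$. By induction on $\ell$, $*$ is an isometry of $U'$.

{\em Step 1.} The weight space of $\bff_{1s}$ is spanned by the products of $f_1,\dots,f_{s-1}$ in some order. Such a product depends only on the relative positions of $f_{p-1}$ and $f_p$ for $2\le p<s$. So this space is $\bigotimes_p(\Bbbk a_p\oplus\Bbbk b_p)$, where $a_p$ means that $f_{p-1}$ is to the left of $f_p$, and $b_p$ means the opposite.

The monomials $\bff^\ba$ of this weight are the pure tensors with factors $a_p$ or $b'_p=b_p-(-1)^{\e_p}qa_p$. By \eqref{eq:form}, the form is $\kappa$ times the product of the forms with $(a_p,a_p)=\kappa$, $(a_p,b'_p)=0$ and $(b'_p,b'_p)=1$. Then $(b_p,b_p)=1+q^2\kappa=\kappa$. Since $*$ exchanges $a_p$ and $b_p$, it is an isometry of this weight space.

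{\em Step 2.} By \eqref{eq:form}, $\bff_{1s}$ is orthogonal to $Uf_p$ for $p\ge2$. By Step 1, $\bff_{1s}^*$ is orthogonal to $f_pU$ for $p\ge2$. Apply Theorem \ref{thm:F}(1) to the $B_q(J_2)$-module $U_1$. Since $\F_2=U'$, the orthogonal complement of $\sum_{p\ge2}f_pU_1$ in $U_1$ is spanned by the $\phi_\gamma(\one)$. Therefore
\[
(uz^*,u'z'^*)=(u,u')(z^*,z'^*)=(u,u')(z,z')\qquad(u,u'\in U',\ z,z'\in Z).
\]
Multiplication $Z\ot U'\to U_1$ is a bijective isometry. So there is a bijective isometry $\Theta:U'\ot Z\to Z\ot U'$ which rewrites $uz^*$ as an element of $ZU'$.

{\em Step 3.} For $0\le k\le d$, define $\theta_k:Z^{\ot k}\ot U'\ot Z^{\ot(d-k)}\to U_d$ by
\[
z_1\ot\cdots\ot z_k\ot u\ot z_{k+1}\ot\cdots\ot z_d\longmapsto z_1\cdots z_k\,u\,z_{k+1}^*\cdots z_d^*.
\]
Then $\theta_{k-1}=\theta_k(1\ot\Theta\ot1)$, so all $\theta_k$ are onto. Each induces a form on $U_d$ by transport from $(\ker\theta_k)^\perp$, and this form is independent of $k$. For $k=d$ it is a multiple of \eqref{eq:form}, by \eqref{eq:j}. Finally, $*\circ\theta_d$ is $\theta_0$ composed with the isometry which reverses the factors and applies $*$ to $U'$. Thus $*$ is an isometry, and it preserves $\ms L(\infty)$ by \eqref{eq:L}.

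{\em Step 4.} We conclude by an integrality argument as in \cite[Section 6]{Kas}. Let $R=\Z[q^{\pm1},\kappa]$. By Lemma \ref{lem:y}(1),(2) and the formulas for $\xi,\xi^\dagger$, the $R$-span of the basis of $\F$ is stable under all $f_i,g_i$, hence under all $x_p$. So $\bigoplus_\ba R\bff^\ba$ is the $R$-subalgebra generated by the $f_p$, which is stable under $*$. At $q=0$ the matrix of $*$ is therefore integral and orthogonal, that is, a signed permutation matrix.
\qed

\subsection{Necessity of the factor $q^{D_p}$}
Put $\tf^\circ_p=\tf_p$ for even $p$, and $\tf^\circ_p=f_p$ for odd $p$. Let $(L^\circ,B^\circ)$ be generated from $1$ by these operators, as in the formulas of Theorem \ref{thm:main}.

\begin{thm}\label{thm:sharp}
There exist operators $\te^\circ_p$ for which $(L^\circ,B^\circ)$ is a crystal base of $\U(\e)^-$ if and only if there is no odd $p$ with $1<p<\ell-1$.
\end{thm}
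\pf Suppose that there is no such $p$. The operators $\tf^\circ_p$ and $\tf_p$ can differ only when $p=1$ is odd. In that case, conjugate all operators by the map which is $q^{-d(d-1)/2}$ in degree $d$ in $f_1$. By \eqref{eq:f1}, this turns $\tf_1$ into $f_1$ and leaves the other $\tf_p$ unchanged. So Theorem \ref{thm:main} applies.

Suppose that there is such a $p$. Abbreviate $f_{p-1},f_p,f_{p+1}$ to $\mathsf a,\mathsf b,\mathsf c$. We have $\tf^\circ_ru=f_ru$ whenever $u$ does not involve $f_r$. So in weight $-\alpha_{p-1}-2\alpha_p-\alpha_{p+1}$ the lattice $L^\circ$ is spanned by
\[
\mathsf{babc},\quad\mathsf{bcba},\quad\mathsf{cbab},\quad\mathsf{abcb},\quad\mathsf{bacb}.
\]
This weight space has dimension $4$ by \eqref{eq:ch}. As $[2]^{-1}\in qA_0$, relation \eqref{eq:quartic} shows that the first four words are an $A_0$-basis. In particular $\mathsf{cbab}$ and $\mathsf{abcb}$ are distinct vertices.

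Multiplying \eqref{eq:quartic} on the left by $\mathsf b$ gives $\mathsf{bcbab}=\mathsf{babcb}$. Every other word of this weight contains $\mathsf b^2$, and the weight space has dimension $1$ by \eqref{eq:ch}. So this element is non-zero in $L^\circ/qL^\circ$. Thus $\tf^\circ_p$ sends two distinct vertices to the same vertex, which is impossible in a crystal.
\qed

\section{Limit of the crystals of $V(\la)$ and $K(\la)$}\label{sec:limit}

\subsection{Canonical projections}
Let $m,n>0$. Let $W$ be an irreducible polynomial module $V(\la)$ or, if $\e=\e_{m|n}$, a Kac module $K(\la)$. Denote its crystal base in (F1) or (F2) by $(\ms L(W),\ms B(W))$.

Let $W^T$ be the pullback of $W$ by $T$. A vector $w$ of the largest weight of $W$ is killed by all $T(e_p)$, and it generates $W$. (For $K(\la)$, it lies in the irreducible module over the even part from which $K(\la)$ is induced.) So $W^T$ is a highest weight $\U(\e)$-module. For $W=K(\la)$ its highest weight is $\la$, and $W^T\cong K(\la)$ by comparing dimensions. We choose $w$ to lift an element of $\ms B(W)$, and consider the canonical projection
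\[
\pi=\pi_W:\U(\e)^-\longrightarrow W^T,\qquad u\longmapsto T(u)w.
\]

\begin{thm}\label{thm:proj}
We have the following.
\begin{itemize}
\item[(1)] $\pi(\ms L(\infty))=\ms L(W)$.
\item[(2)] Let $\ov\pi$ be the induced map at $q=0$, and let $\ms B_W=\{\,b\in\ms B(\infty)\,|\,\ov\pi(b)\ne0\,\}$. Then $\ov\pi$ restricts to a bijection from $\ms B_W$ to $\ms B(W)$.
\item[(3)] For the operators $\tE_i,\tF_i$ $(i\in I)$, this bijection is an isomorphism from the full subgraph on $\ms B_W$ onto the crystal of $W$.
\item[(4)] $\ms B_W\cup\{0\}$ is stable under all $\te_p$. Hence the $\tf_p$ descend through $\ov\pi$, and they generate $\ms B(W)$ from $\pm w$.
\end{itemize}
\end{thm}
\pf Let $W=V(\la)$. We factor $\pi$ through a tensor product, following the method of \cite{Kas}. By Theorem \ref{thm:F}, there is a $B_q$-linear map $\Phi:\F\to W\ot\F$ with $\Phi(\one)=w\ot\one$ which preserves the lattices and identifies $\ms B$ with the connected component of $w\ot\one$. Define $\rho:W\ot\F\to W$ by $\rho(v\ot u)=(u,\one)v$.

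The spaces $y^{(p)}_s\F$ have only weights smaller than $0$, so they are orthogonal to $\one$. By Lemma \ref{lem:y}(5), $\rho$ commutes with every $x_p$. Hence $\pi=\rho\circ\Phi$. At $q=0$, the map $\rho$ sends $b\ot\one$ to $b$ and kills the other vertices.

For weight reasons, $\tE_i\one=0$ for $i<m$ and $\tF_i\one=0$ for $i>m$. So Proposition \ref{prop:tensor} gives
\[
\tF_i(b\ot\one)=b'\ot\one\iff\tF_ib=b'\qquad(b,b'\in\ms B(W),\ i\in I).
\]
Since the crystal of $W$ is connected, $\ms B(W)\ot\one\subset\Phi(\ms B)$. This proves (2) and (3), and (1) follows by Nakayama's lemma.

As $\Phi$ commutes with $\te_p$, statement (4) is equivalent to the following:
\begin{equation}\label{eq:stable}
\te_p\text{ preserves the subspace }(\ms L(W)/q\ms L(W))\ot\one.
\end{equation}
For even $p$ this follows from Proposition \ref{prop:tensor}. Let $p=1$ be odd. By \eqref{eq:f1}, the graded left ideal $\ker\pi$ is stable under $\tf_1$. By (1), $\ker\ov\pi$ is the image of $\ker\pi\cap\ms L(\infty)$, so it is stable too. This gives (4), hence \eqref{eq:stable}, for $p=1$.

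For odd $p>1$, decompose $W$ orthogonally into irreducible polynomial $\U_{J_p}$-modules $W'$. The lattice $\ms L(W)$ decomposes accordingly. The invariant form on $W'$ is unique up to a scalar, so $\ms L(W)\cap W'$ is a multiple of $\ms L(W')$ by \eqref{eq:L}. Now apply the case just proved to the $B_q(J_p)$-submodules $W'\ot\F_p$ of $W\ot\F$.

Finally let $W=K(\la)$ and $\e=\e_{m|n}$. By (F2), the actions of $\U^-$, $e'_m$ and $g_i$ $(i\ne m)$ on $K(\la)$ depend only on the differences $\la_i-\la_{i+1}$ for $i\ne m$. These actions determine the crystal base and the crystal. They also determine $\pi$, because each $x_p$ lies in $\U^-$ or is some $g_i$ with $i>m$. We may therefore assume $\la_m\ge n$ and $\la_\ell\ge0$, in which case $K(\la)=V(\la)$.
\qed

\begin{rem}\label{rem:twist}{\rm
Let $n\ge2$ and $l=\la_{m+1}-\la_{m+2}\ge1$, and let $v_\la$ be the highest weight vector of $K(\la)$. By \eqref{eq:upper}, the part of $\ms L(K(\la))$ of weight $\la-\alpha_{m+1}$ is $A_0q^{l-1}f_{m+1}v_\la$. So no lattice of $\U^-$ is sent onto all $\ms L(K(\la))$ by the untwisted maps $u\mapsto uv_\la$. This obstruction is pointed out in the introduction of \cite{JKU}.
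}\end{rem}

\subsection{The direct limit}
We write $\la\to\infty$ if $\la_\ell\ge0$, and $\la_m$ and all $\la_i-\la_{i+1}$ $(i\ne m)$ tend to infinity. We normalize the form on $V(\la)$ by $(w,w)=1$.

\begin{thm}\label{thm:limit}\mbox{}
\begin{itemize}
\item[(1)] For $u,u'\in\U(\e)^-$, the values $(\pi_{V(\la)}u,\pi_{V(\la)}u')$ converge $q$-adically to $(u,u')$ as $\la\to\infty$.
\item[(2)] Every finite subset of $\ms B(\infty)$ lies in $\ms B_{V(\la)}$ for all sufficiently large $\la$.
\item[(3)] If $\e=\e_{m|n}$, then $\ms B_{K(\la)}\subset\ms B_{K(\la+\nu)}$ for $\la,\nu\in P^+$.
\end{itemize}
Consequently the crystals of the $V(\la)$, and those of the $K(\la)$, form directed systems under embeddings of full subgraphs. Both have as their limit the connected crystal $\ms B(\infty)$ with the operators $\tE_i,\tF_i$.
\end{thm}
\pf By Lemma \ref{lem:y}(3), $\mc A=\N\mc A_{J_2}\mc A^0\N^\dagger$. By iteration, $\mc A$ is spanned by the spaces $T(\bff^\ba)\mc A^0T(\bff^{\ba'})^\dagger$. Expand $z=T(u)^\dagger T(u')$ in this way, and let $h\in\mc A^0$ be the term with $\ba=\ba'=0$. For $\ba\ne0$, the element $T(\bff^\ba)^\dagger$ raises weights, so it kills $w$ and $\one$. Thus $(w,zw)$ is the eigenvalue of $h$ on $w$, and $(\one,z\one)$ is the constant term of $h$.

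For large $\la$ we have $V(\la)=K(\la)$. Its character is ${\rm ch}\,K(0)$ times the irreducible character of the even part with highest weight $\la$. So the weight of $w$ is $(\la_1,\dots,\la_m,\la_\ell,\dots,\la_{m+1})$ plus a fixed weight. Hence the eigenvalue of each $k_i^2$ on $w$ tends to $0$, which proves (1).

By (1), $(\pi_{V(\la)}\bff^\ba,\pi_{V(\la)}\bff^\ba)\in1+qA_0$ for large $\la$, which gives (2). Since $K(\la)^T\cong K(\la)$, the presentation in (F2) shows that $\ker\pi_{K(\la+\nu)}\subset\ker\pi_{K(\la)}$. With Theorem \ref{thm:proj}(1), this gives (3).

The sets $\ms B_W$ are finite. By (2), they are directed under inclusion and their union is $\ms B(\infty)$. The last assertion now follows from Theorems \ref{thm:proj}(3) and \ref{thm:F}(5). For the Kac modules we also use that the crystal of $\F$ for $\tE_i,\tF_i$ is independent of $\e$, as shown in Step 3 of the proof of Theorem \ref{thm:F}.
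\qed

\subsection{Example}

\begin{ex}{\rm
Let $\e=(0,0,1,1)$, for which the crystal of \cite{JKU} has four components. Here $(c_1,\dots,c_4)=(1,2,4,3)$ and
\[
\bff_{13}=f_2f_1-qf_1f_2,\qquad\bff_{24}=f_3f_2+qf_2f_3,\qquad\bff_{14}=f_3\bff_{13}+q\bff_{13}f_3.
\]
The monomials \eqref{eq:pbw} of weight $-\alpha_1-2\alpha_2-\alpha_3$ are
\[
u_1=\bff_{14}f_2,\qquad u_2=\bff_{13}\bff_{24},\qquad u_3=\bff_{13}f_2f_3,\qquad u_4=qf_1f_2\bff_{24}.
\]
By \eqref{eq:quartic}, left multiplication by $f_2$ on the weight space $-\alpha_1-\alpha_2-\alpha_3$ is
\begin{align*}
\bff_{14}&\mapsto u_1+(q^{-1}-q)u_2,& f_1\bff_{24}&\mapsto u_2+u_4,\\
\bff_{13}f_3&\mapsto-qu_3,& f_1f_2f_3&\mapsto u_3.
\end{align*}
From \eqref{eq:form} one finds that $D_2$ has eigenvalues $1,0,0,0$ on this space. So $D_2$ is not a function of the weight. In the crystal we get
\[
\tf_2(\bff_{14})=u_2,\qquad\tf_2(f_1\bff_{24})=u_4,\qquad\tf_2(f_1f_2f_3)=u_3,\qquad\tf_3(\bff_{13}f_2)=u_1.
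\]
The involution $*$ exchanges $u_1$ with $u_3$, and $u_2$ with $u_4$.
}\end{ex}

\end{document}
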